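\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[shortlabels]{enumitem}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\ove}{\overline}
\newcommand{\data}{\texttt{data}}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator\diam{diam}
\DeclareMathOperator\dist{dist}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\numberwithin{equation}{section}

\title[The quasisymmetric Denjoy-Riesz theorem]{A short proof of the quasisymmetric Denjoy-Riesz theorem in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Honeycutt and Vellis that, in a complete Ahlfors $Q$-regular space with a $(Q-1)$-Poincar\'e inequality and $Q>2$, every compact uniformly disconnected set lies on a quasisymmetric arc, quantitatively. The proof does not use their topological hypothesis of full connectedness, which settles a question that they left open.
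\end{abstract}

\maketitle

\section{Introduction}

By the classical theorem of Denjoy and Riesz, an arc can be passed through any compact, totally disconnected planar set. If the arc is to be \emph{quasisymmetric}, that is, a quasisymmetric image of $[0,1]$, then total disconnectedness is not enough. Its scale-invariant counterpart is the \emph{uniform disconnectedness} of David and Semmes \cite{DS97}, and MacManus \cite{M99} showed that in Euclidean spaces this condition does suffice. Definitions are collected in Section \ref{sec:prelim}.

In metric spaces, Tukia \cite{T96} joined any two points of a doubling, linearly connected space by a quasisymmetric arc, and Mackay \cite{M08} gave a shorter proof for complete spaces. Under a quantitative ban on local cut-points, Mackay \cite{M14} also found quasicircles through finite sets, with constants that depend on the number of points. For uniformly disconnected sets, Honeycutt and Vellis \cite[Theorem 1.2]{HV25} proved the theorem below under two further hypotheses: that $X$ is unbounded, and that $X$ is \emph{fully connected}, which roughly means that a set which does not separate $X$ does not separate it locally. They left open whether full connectedness can be removed. The purpose of this paper is to give a short proof of their theorem, in which neither hypothesis is needed.

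\begin{Thm}\label{thm:main}
Let $Q>2$ and let $X$ be a complete, $Q$-regular metric measure space that supports a $(Q-1)$-Poincar\'e inequality. For every compact, uniformly disconnected set $E\subset X$ there is an $\eta$-quasisymmetric embedding $f:[0,1]\to X$ with $E\subset f([0,1])$. The function $\eta$ depends only on $Q$ and on the constants of regularity, of the Poincar\'e inequality, and of uniform disconnectedness.
\end{Thm}

For instance, the theorem applies to the space considered in \cite[Section 1]{HV25}, made of two copies of $\R^3$ glued along a uniformly disconnected set which then separates the space.

The proof in \cite{HV25} surrounds $E$ by nested domains and selects an entry and an exit for each of them. These are joined by bi-Lipschitz arcs, obtained from the work of Honeycutt, Vellis, and Zimmerman \cite{HVZ24}, and the arcs are then repaired at every junction. All of these arcs have to avoid $E$, which is what full connectedness makes possible.

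We make no attempt to avoid $E$, and we construct no arc before passing to the limit. Instead, we iterate a single operation on finite sequences of points. As a result we need no nested domains, no bi-Lipschitz approximation, no repairs at junctions, and no modulus or porosity estimates. The only outside input is the standard reduction to geodesic spaces, which is also made in \cite{HV25}. We do not treat the two other theorems of that paper, on locally bi-Lipschitz arcs and on the uniformity of $X\setminus E$.

Several of the ideas are borrowed. Producing a quasisymmetric arc by separating strands one scale at a time is the method of \cite{T96,M08}. The use of a Poincar\'e inequality to keep curves apart comes from \cite{HVZ24,HV25}; we prove what we need directly, with the usual logarithmic test function of capacity estimates. The growth rule in Lemma \ref{lem:forest} is that of invasion percolation \cite{WW83}, a relative of Prim's algorithm \cite{P57}, and walking around a tree is a familiar device from the traveling salesman problem. The final verification of quasisymmetry follows the pattern used for visual metrics in \cite{BM17,BHM26}.

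\subsection{Outline of the paper}

Section \ref{sec:prelim} contains definitions and two standard lemmas.

In Section \ref{sec:refine} we start with a sequence of points that has steps at most $h$ and passes within $h$ of all of $E$, and we refine it to such a sequence at a smaller scale $\delta h$. First we replace the steps by curves that stay apart from one another. Then we grow trees from these curves towards $E$, always choosing the available point closest to $E$, and walk around the trees. Near $E$, the growth rule keeps trees with distant roots apart. Far from $E$, there are no trees. At intermediate distances from $E$ we claim no separation at all.

In Section \ref{sec:proof} we iterate and prove Theorem \ref{thm:main}. The loss of control at intermediate distances is harmless, because a given point is at intermediate distance from $E$ for at most one scale.

\section{Preliminaries}\label{sec:prelim}

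Throughout, $(X,d)$ is a metric space with more than one point and $\mu$ is a Borel measure on $X$. Open and closed balls are written $B(x,r)$ and $\ove B(x,r)$, and $\ove N(Y,r)=\{x\in X:\dist(x,Y)\le r\}$. A set is \emph{$h$-separated} if its distinct points are at distance at least $h$. An \emph{$h$-chain} is a finite sequence of points in which consecutive terms are at distance at most $h$. A point may occur several times in a chain, and \emph{terms} are always counted with repetition.

\subsection{Mappings}
Let $\eta$ be a homeomorphism of $[0,\infty)$. An embedding $f:[0,1]\to X$ is \emph{$\eta$-quasisymmetric} if
\begin{equation}\label{eq:QS}
\frac{d(f(s),f(a))}{d(f(s),f(b))}\le\eta\left(\frac{|s-a|}{|s-b|}\right)\qquad\text{whenever } s,a,b\in[0,1] \text{ and } b\ne s.
\end{equation}

\subsection{Ahlfors regularity}\label{sec:regular}
The space $(X,d,\mu)$ is \emph{$Q$-regular} with constant $C_0\ge1$ if
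\[ C_0^{-1}r^Q\le\mu(B(x,r))\le C_0r^Q\qquad\text{for } x\in X \text{ and } 0<r<2\diam X. \]
The upper bound then holds for every $r>0$. Comparing measures, we see that an $h$-separated subset of $\ove B(x,Rh)$ has at most $C_0^2(2R+1)^Q$ points. Hence $\ove B(x,Rh)$ is covered by at most that many balls of radius $h$, and closed balls are compact if $X$ is complete. We write $M=5^QC_0^2$ for the bound when $R=2$.

\subsection{Poincar\'e inequality}
A Borel function $g:X\to[0,\infty]$ is an \emph{upper gradient} of $u:X\to\R$ if $|u(x)-u(y)|\le\int_\gamma g\,\d s$ whenever $\gamma$ is a rectifiable curve from $x$ to $y$. The space supports a \emph{$p$-Poincar\'e inequality} with constants $C,\lambda\ge1$ if
\[ \fint_{B(x,r)}|u-u_{B(x,r)}|\,\d\mu\le Cr\left(\fint_{B(x,\lambda r)}g^p\,\d\mu\right)^{1/p} \]
for all balls, all locally Lipschitz $u$, and all upper gradients $g$ of $u$. Here $u_B=\fint_Bu\,\d\mu$ is the mean of $u$ over $B$.

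From now on $X$ and $E$ are as in Theorem \ref{thm:main}, and $p=Q-1>1$. The word $\data$ stands for $Q$, $C_0$, $C$, $\lambda$, and the constant $c$ of \S\ref{sec:UD}.

A complete $Q$-regular space with a Poincar\'e inequality is quasiconvex: any two points $x,y$ are joined by a curve of length at most $Kd(x,y)$, where $K$ depends only on the constants in these two conditions \cite[Theorem 17.1]{C99}. The length metric of $X$ is therefore bi-Lipschitz equivalent to $d$, and it is geodesic because closed balls are compact. The hypotheses and the conclusion of Theorem \ref{thm:main} are quantitatively invariant under such a change of metric; for the Poincar\'e inequality see \cite[Lemma 8.3.18]{HKST15}. \emph{We may thus assume that $X$ is geodesic.}

The Poincar\'e inequality is used through the following well-known telescoping estimate.

\begin{Lem}\label{lem:telescope}
There is $C_1(\data)\ge1$ with the following property. Let $u$ be Lipschitz with upper gradient $g$, and let $x,y\in X$. If $(\fint_Bg^p\,\d\mu)^{1/p}\le2$ for every ball $B$ centered at $x$ or $y$, then $|u(x)-u(y)|\le C_1d(x,y)$.
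\end{Lem}

\begin{proof}
Assume that $r=d(x,y)>0$. Set $B_j=B(x,2^{1-j}r)$ for $j\ge0$ and $B_{-j}=B(y,2^{1-j}r)$ for $j\ge1$. Consecutive balls are nested and have comparable measures. The Poincar\'e inequality on the larger one bounds $|u_{B_j}-u_{B_{j+1}}|$ by a constant multiple of $2^{-|j|}r$. Now sum over $j\in\mathbb Z$ and use the continuity of $u$.
\end{proof}

\subsection{Uniform disconnectedness}\label{sec:UD}
The set $E$ is \emph{uniformly disconnected} with constant $c\ge1$ if, whenever $0<r<\diam E$, each point of $E$ lies in a set $E'\subset E$ with $\diam E'\le r$ and $\dist(E',E\setminus E')\ge r/c$. A set with at most one point lies on a geodesic segment, so we assume that $\diam E>0$.

\begin{Lem}\label{lem:UD}
For $t>0$, every $t$-chain in $\ove N(E,t)$ has diameter at most $6ct$.
\end{Lem}

\begin{proof}
Moving each term to a nearest point of $E$ gives a $3t$-chain in $E$. It suffices to show that this chain has diameter at most $r=4ct$, which is clear if $r\ge\diam E$. Otherwise, choose a set $E'$ as above that contains the first term. Since $r/c>3t$, the chain cannot leave $E'$.
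\end{proof}

\section{A refinement of chains}\label{sec:refine}

We call an $h$-chain $Z$ an \emph{$h$-tour} if $E\subset\ove N(Z,h)$ and every closed ball of radius $h$ contains at most $4M$ terms of $Z$. This section is devoted to the following proposition.

\begin{Prop}\label{prop:refine}
There are constants $A\ge1$, $L\ge3$, and $\delta\in(0,\frac16)$, depending only on the $\data$, with the following property. If $0<h\le\diam E$ and $(z_1,\dots,z_n)$ is an $h$-tour, then there are finite sequences $Z_1,\dots,Z_n$ whose concatenation is a $\delta h$-tour and which satisfy the following.
\begin{enumerate}
\item[(R1)] Each $Z_i$ lies in $\ove B(z_i,Ah)$ and has at least $3$ and at most $L$ terms.
\item[(R2)] Let $x\in X$ with $\dist(x,E)\notin(A\delta h,Ah]$. If $\ove B(x,3A\delta h)$ meets both $Z_i$ and $Z_j$, then $|i-j|\le1$.
\end{enumerate}
\end{Prop}

The proof rests on two independent lemmas. The first uses the Poincar\'e inequality, and the second uses uniform disconnectedness.

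\subsection{Separated curves along a tour}

\begin{Lem}\label{lem:curves}
There are $\ell(\data)\ge1$ and $\sigma(\data)\in(0,1)$ with the following property. If $0<h\le\diam E$ and $(z_1,\dots,z_n)$ is an $h$-tour, then there are points $x_0,\dots,x_n$ and, for $1\le i\le n$, curves $\gamma_i\subset\ove B(z_i,\ell h)$ from $x_{i-1}$ to $x_i$ such that $d(x_{i-1},x_i)\ge\sigma h$ and
\begin{equation}\label{eq:apart}
\dist(\gamma_i,\gamma_j)\ge\sigma h\qquad\text{whenever }|i-j|\ge2.
\end{equation}
\end{Lem}

\begin{proof}
Dividing $d$ by $h$ and $\mu$ by $h^Q$, we may assume that $h=1$. Set $\ell=5C_1$ and $x_0=z_0=z_1$, and let $\gamma_0$ be the constant curve at $x_0$. For $i=1,\dots,n$ in turn, we find a point $x_i\in B(z_i,1)$ and a curve $\gamma_i$ from $x_{i-1}$ to $x_i$ of length at most $4C_1$ such that
\begin{equation}\label{eq:induction}
\dist(x_i,\gamma_j)\ge\e\quad\text{for }j\le i-1,\qquad\dist(\gamma_i,\gamma_j)\ge\sigma\quad\text{for }j\le i-2.
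\end{equation}
The constants $0<\sigma<\e<1$ are chosen below and depend only on the $\data$. The length bound gives $\gamma_i\subset\ove B(z_i,\ell)$, so this proves the lemma.

Suppose that $\gamma_0,\dots,\gamma_{i-1}$ have been found. A curve $\gamma_j$ with $d(z_j,z_i)>2\ell+1$ is at distance at least $1$ from $\ove B(z_i,\ell)$ and can be ignored. Let $F$ be the union of the remaining curves, and let $F'$ be the union of those among them with $j\le i-2$. By \S\ref{sec:regular} and the definition of a tour, the number of these curves is bounded in terms of the $\data$. For $0<t\le1$, each of them is covered by at most $\ell/t$ closed balls of radius $t$. Hence there is $C_2(\data)$ such that
\begin{equation}\label{eq:tube}
\mu(\ove N(F,t))\le C_2t^{Q-1}=C_2t^p\qquad\text{for }0<t\le1.
\end{equation}
Fix $\e\in(0,1)$ with $C_2\e^p<C_0^{-1}$. Then we can choose $x_i\in B(z_i,1)\setminus\ove N(F,\e)$. Both $x_i$ and, by induction, $x_{i-1}$ are at distance at least $\e$ from $F'$.

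Let $m\in\N$, to be fixed shortly, and define
\[ t_k=2^{-k-1}\e,\qquad S_k=\{x\in X:t_k<\dist(x,F')\le2t_k\},\qquad\rho=\sum_{k=1}^mt_k^{-1}\chi_{S_k}, \]
with $\rho=0$ if $F'$ is empty. The shells $S_k$ are disjoint, so $\int_X\rho^p\,\d\mu\le2^pC_2m$ by \eqref{eq:tube}. Moreover, $\rho$ vanishes on $B(x_{i-1},\e/2)$ and on $B(x_i,\e/2)$. Consequently, for every ball $B$ centered at $x_{i-1}$ or $x_i$,
\[ \left(\fint_B\rho^p\,\d\mu\right)^{1/p}\le C_3m^{1/p},\qquad\text{where } C_3^p=2^pC_2C_0(2/\e)^Q. \]
Since $p>1$, we can fix $m(\data)$ so that $4C_1C_3m^{1/p}<m$. Set $\sigma=t_m$.

Let $g=1+\rho/(C_3m^{1/p})$, and let $u(x)$ be the infimum of $\int_\gamma g\,\d s$ over all rectifiable curves $\gamma$ from $x_{i-1}$ to $x$. As $g$ is bounded and $X$ is geodesic, $u$ is Lipschitz and $g$ is an upper gradient of $u$. Lemma \ref{lem:telescope} gives $u(x_i)\le C_1d(x_{i-1},x_i)\le3C_1$. Choose a curve $\gamma_i$ from $x_{i-1}$ to $x_i$ with $\int_{\gamma_i}g\,\d s\le4C_1$. Its length is at most $4C_1$, and
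\[ \int_{\gamma_i}\rho\,\d s\le4C_1C_3m^{1/p}<m. \]
If $\gamma_i$ came within distance $\sigma$ of $F'$, it would cross each of $S_1,\dots,S_m$. It would then have length at least $t_k$ in $S_k$, and the last integral would be at least $m$. Thus $\dist(\gamma_i,F')\ge\sigma$, and \eqref{eq:induction} holds.
\end{proof}

\subsection{Growing trees towards \texorpdfstring{$E$}{E}}

\begin{Lem}\label{lem:forest}
Let $0<h\le r$ and let $Y\subset X$ be a finite set with $E\subset\ove N(Y,r)$. There are points $v_1,\dots,v_m\in\ove N(E,r)$, possibly none, such that the sets $T_k=Y\cup\{v_1,\dots,v_k\}$ satisfy
\[ \dist(v_k,T_{k-1})=h\quad\text{for }1\le k\le m,\qquad E\subset\ove N(T_m,h), \]
and such that the following holds. Choose for each $v_k$ a \emph{parent} $v_k^\uparrow\in T_{k-1}$ at distance $h$ from it. For $v\in T_m$, let the \emph{root} $\pi(v)\in Y$ be the point reached from $v$ by passing repeatedly to parents, with $\pi(v)=v$ for $v\in Y$. Then
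\begin{enumerate}[(a)]
\item $d(v,\pi(v))\le7cr$ for all $v\in T_m$;
\item if $e\in E$, $t\ge h$, and $v,w\in T_m\cap\ove B(e,t)$, then $d(\pi(v),\pi(w))\le16ct$.
\end{enumerate}
\end{Lem}

\begin{proof}
Given $T_{k-1}$, call a point of $X$ a \emph{candidate at step $k$} if its distance from $T_{k-1}$ is exactly $h$. The candidates form a compact set. Since closed balls in $X$ are connected,
\begin{itemize}
\item[$(*)$] a closed ball that meets $T_{k-1}$ and contains a point at distance at least $h$ from $T_{k-1}$ contains a candidate at step $k$.
\end{itemize}
If $E\subset\ove N(T_{k-1},h)$, we stop. Otherwise some $e\in E$ is farther than $h$ from $T_{k-1}$, and $\ove B(e,r)$ contains a candidate by $(*)$. \emph{Let $v_k$ be a candidate closest to $E$.} The points so chosen are $h$-separated and lie in the bounded set $\ove N(E,r)$, so the process stops.

Let $v\in T_m$ and $t\ge h$. The points visited on the way from $v$ to $\pi(v)$, with $\pi(v)$ omitted, form an $h$-chain. If this chain lies in $\ove N(E,t)$, then by Lemma \ref{lem:UD},
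\begin{equation}\label{eq:root}
d(v,\pi(v))\le6ct+h\le7ct.
\end{equation}
Taking $t=r$ gives (a).

For (b), let $b\ge0$ be the least index with $v,w\in T_b$. If $v_1,\dots,v_b$ all lie in $\ove N(E,t)$, then \eqref{eq:root} applies to $v$ and to $w$, and $d(\pi(v),\pi(w))\le14ct+2t\le16ct$.

Otherwise, let $a\le b$ be the largest index with $\dist(v_a,E)>t$. We show that $\pi(v)=\pi(w)$. By the choice of $v_a$, the ball $\ove B(e,t)$ contains no candidate at step $a$. It does contain $v_b\in\{v,w\}$, whose distance from $T_{a-1}$ is at least $h$. By $(*)$, the ball misses $T_{a-1}$, and so
\[ v,w\in\{v_a,\dots,v_b\}. \]
For $a<k\le b$, the point $v_k$ is closer to $E$ than $v_a$ is, so it was not a candidate at step $a$. Hence $\dist(v_k,T_{a-1})>h$, and the parent of $v_k$ is one of $v_a,\dots,v_{k-1}$. It follows that $v_a,\dots,v_b$ all have the same root.
\end{proof}

\subsection{Proof of Proposition \ref{prop:refine}}

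Let $\ell$, $\sigma$, $x_i$, and $\gamma_i$ be given by Lemma \ref{lem:curves}, and set
\[ A=15c\ell,\qquad\delta=\frac{\sigma}{65cA},\qquad h'=\delta h,\qquad r=2\ell h. \]

We first choose a sequence $Y_i$ of points on $\gamma_i$, starting with $x_{i-1}$. If the current point $y$ satisfies $d(y,x_i)\le h'$, we stop. Otherwise we move on to the last point of $\gamma_i$ in $\ove B(y,h')$. This point is at distance exactly $h'$ from $y$, and the rest of the curve stays outside that ball. So the chosen points are distinct and $h'$-separated, and there are finitely many of them. There are at least three, because $d(x_{i-1},x_i)\ge\sigma h>3h'$.

The concatenation $Y$ of $Y_1,\dots,Y_n$ is an $h'$-chain, and $E\subset\ove N(Y,h+\ell h)\subset\ove N(Y,r)$. By \eqref{eq:apart}, a closed ball of radius $h'$ meets at most two of the curves, so it contains at most $2M$ terms of $Y$.

Apply Lemma \ref{lem:forest} to the set of points of $Y$, with $h'$ in place of $h$. For $k=1,\dots,m$ in turn, pick one term equal to $v_k^\uparrow$ in the current sequence and replace it by the three terms
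\[ v_k^\uparrow,\ v_k,\ v_k^\uparrow. \]
Let $Z$ be the final sequence, and let $Z_i$ be the part of it that grew out of $Y_i$. Since a point and its parent have the same root,
\begin{equation}\label{eq:block}
\pi(v)\in\gamma_i\qquad\text{for every term $v$ of $Z_i$.}
\end{equation}

The sequence $Z$ is an $h'$-chain that visits all of $T_m$, so $E\subset\ove N(Z,h')$. The $k$-th replacement adds two terms, and these can lie in a given ball $\ove B(x,h')$ only if $v_k\in\ove B(x,2h')$. The points $v_k$ are $h'$-separated, so this happens for at most $M$ indices $k$. Hence $\ove B(x,h')$ contains at most $2M+2M$ terms of $Z$, and $Z$ is an $h'$-tour.

By \eqref{eq:block} and Lemma \ref{lem:forest}(a), every term of $Z_i$ is within $7cr+\ell h\le Ah$ of $z_i$. Covering $\ove B(z_i,Ah)$ by balls of radius $h'$ as in \S\ref{sec:regular}, we bound the number of terms of $Z_i$ by a constant $L(\data)$. This proves (R1).

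For (R2), let $v$ and $w$ be terms of $Z_i$ and $Z_j$, respectively, that lie in $\ove B(x,3Ah')$. If $\dist(x,E)\le Ah'$, then $v,w\in\ove B(e,4Ah')$ for some $e\in E$, and Lemma \ref{lem:forest}(b) gives
\[ d(\pi(v),\pi(w))\le64cAh'<\sigma h. \]
If $\dist(x,E)>Ah$, then $v$ and $w$ are farther than $Ah/2>r$ from $E$. They are therefore not among the points $v_k$, so they are their own roots, and $d(\pi(v),\pi(w))\le6Ah'<\sigma h$. In both cases, \eqref{eq:block} and \eqref{eq:apart} give $|i-j|\le1$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Rescaling $d$ and $\mu$, we may assume that $\diam E=1$. A single point of $E$ is then a $1$-tour. Starting from it and applying Proposition \ref{prop:refine} repeatedly, we obtain a $\delta^k$-tour for every $k\ge0$.

To the terms of the $k$-th tour we assign, in order, intervals that partition $[0,1]$. We call them the intervals of \emph{level $k$}, and we write $I_k(s)$ for the one that contains $s$. The only interval of level $0$ is $[0,1]$. When a term with interval $I$ is replaced by a sequence of $q$ terms, where $3\le q\le L$, we cut $I$ into $q$ intervals: the left third, $q-2$ equal parts of the middle third, and the right third. Each cut point goes to the interval on its right. Thus
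\begin{equation}\label{eq:child}
(3L)^{-1}|I_k(s)|\le|I_{k+1}(s)|\le\tfrac13|I_k(s)|.
\end{equation}
Moreover, \emph{the lengths of adjacent intervals of the same level differ by a factor of at most $L$}. This is clear if they were cut from the same interval. If not, they are thirds of adjacent intervals of the previous level, and the claim follows by induction.

Let $f_k(s)$ be the term of the $k$-th tour whose interval is $I_k(s)$. By (R1), we have $d(f_k(s),f_{k+1}(s))\le A\delta^k$. As $X$ is complete, the maps $f_k$ converge to a map $f:[0,1]\to X$ with
\begin{equation}\label{eq:limit}
d(f(s),f_k(s))\le2A\delta^k\qquad\text{for all }s\in[0,1]\text{ and }k\ge0.
\end{equation}

For distinct $s,t\in[0,1]$, let $k(s,t)$ be the largest $k\ge0$ such that $I_k(s)$ and $I_k(t)$ are equal or adjacent. It exists by \eqref{eq:child}, and it controls distances in both the domain and the image.

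\begin{Lem}\label{lem:distances}
If $s\ne t$ and $k=k(s,t)$, then
\[ (3L^2)^{-1}|I_k(s)|\le|s-t|\le2L|I_k(s)|\qquad\text{and}\qquad A\delta^{k+3}\le d(f(s),f(t))\le5A\delta^k. \]
\end{Lem}

\begin{proof}
Since $I_k(s)$ and $I_k(t)$ are equal or adjacent, $|s-t|\le(1+L)|I_k(s)|$ and $d(f_k(s),f_k(t))\le\delta^k$. Together with \eqref{eq:limit}, this gives the two upper bounds. By the maximality of $k$, an interval of level $k+1$ adjacent to $I_{k+1}(s)$ lies between $s$ and $t$. Hence $|s-t|\ge L^{-1}|I_{k+1}(s)|$, and the first lower bound follows from \eqref{eq:child}.

For the second lower bound, note that the intervals $(A\delta^{j+1},A\delta^j]$ are mutually disjoint. So there is $j\in\{k+1,k+2\}$ with
\[ \dist(f(s),E)\notin(A\delta^{j+1},A\delta^j]. \]
The ball $\ove B(f(s),3A\delta^{j+1})$ contains $f_{j+1}(s)$ by \eqref{eq:limit}. As $I_j(s)$ and $I_j(t)$ are neither equal nor adjacent, (R2) with $h=\delta^j$ and $x=f(s)$ shows that this ball does not contain $f_{j+1}(t)$. Therefore
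\[ d(f(s),f(t))\ge3A\delta^{j+1}-2A\delta^{j+1}\ge A\delta^{k+3}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:distances}, $f$ is injective. Let $s,a,b\in[0,1]$ with $a,b\ne s$, and set $\tau=|s-a|/|s-b|$ and $m=k(s,a)-k(s,b)$. Lemma \ref{lem:distances} and \eqref{eq:child} give
\[ \frac{d(f(s),f(a))}{d(f(s),f(b))}\le5\delta^{m-3}\qquad\text{and}\qquad 6L^3\tau\ge\frac{|I_{k(s,a)}(s)|}{|I_{k(s,b)}(s)|}\ge\min\{3^{-m},(3L)^{-m}\}. \]
Define $\alpha,\beta>0$ by $3^{-\alpha}=(3L)^{-\beta}=\delta$. By the second estimate, $\delta^m$ is at most the larger of $(6L^3\tau)^\alpha$ and $(6L^3\tau)^\beta$. Hence $f$ satisfies \eqref{eq:QS} with
\[ \eta(\tau)=5\delta^{-3}\max\{(6L^3\tau)^\alpha,(6L^3\tau)^\beta\}, \]
which depends only on the $\data$. Letting $a\to s$ in \eqref{eq:QS} shows that $f$ is continuous, so $f$ is an $\eta$-quasisymmetric embedding.

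Finally, for every $k$, each point of $E$ is within $\delta^k$ of a term of the $k$-th tour. By \eqref{eq:limit}, it is within $(2A+1)\delta^k$ of the compact set $f([0,1])$. Thus $E\subset f([0,1])$.
\end{proof}

\end{document}
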